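\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\newterm}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\coin}{\mathbf{2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}

\title{Homogeneous composites and the\\ Bayesian reconstruction of quantum probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

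\begin{document}
\maketitle

\begin{abstract}
\noindent Involutive Markov categories describe quantum probability by postulating the multiplication and the star operation of a C*-algebra. We show that in finite dimensions, C*-algebras are forced by two principles of Bayesian inference. If the channels of a probabilistic theory can be reversed functorially relative to a prior, then each of its systems is a special Euclidean Jordan algebra. If de Finetti's theorem holds as well, then each system is a complex C*-algebra. Local tomography is not assumed. The main step is a theorem in convex geometry: a cone has a homogeneous composite with itself if and only if it is the cone of squares of a special Euclidean Jordan algebra. Self-duality thus follows from homogeneity once systems can be composed, which settles a problem of Barnum, Gaebler and Wilce from 2009.
\end{abstract}

\tableofcontents

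\section{Introduction}

Categorical probability looks for the structural features on which the theorems of probability depend~\cite{fritz}. Its quantum branch was begun by Parzygnat~\cite{parzygnat} and extended by Fritz and Lorenzin~\cite{FL}. There, the multiplication of a C*-algebra is the copy morphism of an \emph{involutive Markov category}, and the completely positive unital maps form a subcategory of physical processes, called a \emph{picture}. This setting has a de Finetti theorem~\cite{FL}, and the Petz map provides a functorial version of Bayes' rule~\cite{PB}. However, the multiplication is not itself a process, and it is put in by hand. A synthetic approach has to ask whether it needs to be there, or whether some other structure could serve equally well as a nonclassical probability theory.

We answer this for theories whose systems have finitely many parameters. Such a theory attaches a convex cone of unnormalized states to each system. The cones are arbitrary to begin with, and we prove that Bayes' rule and de Finetti's theorem leave only the positive cones of C*-algebras.

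\paragraph*{Self-duality from homogeneity.}
The standard route from cones to algebras is the Koecher--Vinberg theorem, by which the homogeneous self-dual cones are the cones of squares of Euclidean Jordan algebras. Homogeneity has an operational meaning: Barnum, Gaebler and Wilce~\cite{BGW} derived it from the possibility of steering. Self-duality has had to be postulated, or obtained from further axioms. There are continuous families of homogeneous cones that are not self-dual, and~\cite{BGW} asked whether a class of such cones can be closed under some non-signalling tensor product.

We show that this is impossible. A cone has a homogeneous composite with itself exactly when it comes from a special Euclidean Jordan algebra (Theorem~\ref{thm:cones}). All we ask of the composite is that it contain product states and product effects with the correct pairing. It may have arbitrarily many parameters that local measurements cannot see, and local symmetries need not extend to it.

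\paragraph*{Bayes' rule and the de Finetti theorem.}
By a \emph{Bayes rule} we mean any way of reversing channels relative to a prior that respects identities and composition. No formula, linearity or continuity is assumed. We prove that the existence of a Bayes rule implies homogeneity, and hence Jordan structure. De Finetti's theorem then eliminates real and quaternionic systems and all spin factors except the qubit. If the theory is locally tomographic, we recover the whole category of completely positive unital maps between its systems. In that case the involutive Markov structure is unique up to reversing all products at once. These statements make up Theorem~\ref{thm:main}.

\subsubsection*{Overview}
Section~\ref{sec:theories} defines probabilistic theories, discusses earlier work, and derives homogeneity from a Bayes rule. Section~\ref{sec:cones} proves the theorem on homogeneous composites and can be read on its own. Section~\ref{sec:reconstruction} treats the de Finetti property and local tomography, and ends with the reconstruction theorem.

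\subsubsection*{Prerequisites}
We use symmetric monoidal categories and the basic theory of Euclidean Jordan algebras~\cite{FK}. Such an algebra is \emph{special} if it embeds into hermitian matrices. The simple special ones are $\R$, the spin factors, and the hermitian $r\times r$ matrices over $\R$, $\mathbb{C}$ or $\mathbb{H}$. In a simple algebra of rank at least two, all off-diagonal Peirce spaces have the same dimension, the \emph{Peirce constant}. It equals $2$ precisely for complex hermitian matrices. What we need about homogeneous cones is stated in Section~\ref{sec:matrix}.

\section{Probabilistic theories}\label{sec:theories}

\subsection{Definition of probabilistic theories}

A \newterm{cone} is a closed convex cone in a nonzero finite-dimensional real vector space that has interior points and contains no line. It is \newterm{homogeneous} if its linear automorphisms act transitively on its interior. We write $C^*$ for the dual cone and $f^\top$ for the transpose of a linear map.

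\begin{definition}
A \newterm{probabilistic theory} is a symmetric monoidal category $(\cT,\otimes,I)$ whose hom-sets are subsets of real vector spaces, closed under sums and nonnegative multiples. Composition and tensor are bilinear, $\cT(I,I)=\R_{\ge0}$, and we require:
\begin{enumerate}
\item For every object $A$, the sets $C_A=\cT(I,A)$ and $E_A=\cT(A,I)$ are cones in spaces $V_A$ and $V_A^*$, which composition puts in duality.
\item Every object has a distinguished interior point $\del_A$ of $E_A$, with $\del_I=1$ and $\del_{A\otimes B}=\del_A\otimes\del_B$.
\item For every $n\ge1$ there is a \newterm{classical system} $[n]$, with $\delta_i\in C_{[n]}$ and $\delta^i\in E_{[n]}$ for $1\le i\le n$, such that $(\delta^i\delta_j)$ is the identity matrix, $\sum_i\delta_i\delta^i=\id$ and $\sum_i\delta^i=\del$.
\end{enumerate}
\end{definition}

We call objects \newterm{systems} and morphisms \newterm{operations}. An operation $f$ is a \newterm{channel} if $\del\circ f=\del$. A \newterm{state} is a channel out of $I$, and it is \newterm{faithful} if it is interior to $C_A$. Each operation $f\colon A\to B$ induces a linear map $V_A\to V_B$, which we also denote by $f$ although it need not determine the operation. We always have $E_A\subseteq C_A^*$.

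\begin{definition}
Let $\mathsf{Prob}(\cT)$ be the category of pairs $(A,\varphi)$, with $\varphi$ a faithful state of $A$, and of state-preserving channels. A \newterm{Bayes rule} assigns to each morphism $f\colon X\to Y$ of $\mathsf{Prob}(\cT)$ a morphism $f^\dagger\colon Y\to X$, such that
\[
\id^\dagger=\id,\qquad (g\circ f)^\dagger=f^\dagger\circ g^\dagger .
\]
\end{definition}

\begin{definition}
A probabilistic theory
\begin{enumerate}
\item is \newterm{homogeneous} if every $C_A$ is homogeneous and $E_A=C_A^*$;
\item is \newterm{locally tomographic} if the maps $V_A\otimes V_B\to V_{A\otimes B}$ are bijective and operations are determined by their linear maps;
\item has the \newterm{de Finetti property} if every sequence of permutation-invariant states $\omega_n$ of $A^{\otimes n}$ that is consistent under deletion has the form $\omega_n=\int\psi^{\otimes n}\,\mu(d\psi)$, for a probability measure $\mu$ on the states of $A$.
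\end{enumerate}
\end{definition}

\subsection{Main example: completely positive maps}

\begin{example}\label{ex:quantum}
Take finite-dimensional C*-algebras as systems and formal opposites of completely positive maps as operations. The channels form the finite-dimensional part of the picture $\mathsf{pCPU}$ of~\cite{FL}. This theory is locally tomographic and has the de Finetti property. If $f$ sends the density matrix $\rho$ to $\sigma$, the Petz map
\[
f^\dagger(x)=\rho^{1/2}\,f^\top\bigl(\sigma^{-1/2}x\sigma^{-1/2}\bigr)\,\rho^{1/2}
\]
defines a Bayes rule~\cite{PB}. It restricts to every full subcategory.
\end{example}

\begin{example}
The same formula gives a Bayes rule for quantum theory over the reals, which is not locally tomographic and lacks the de Finetti property~\cite{CFS}. Local tomography implies the de Finetti property~\cite{BL}. Fermionic systems, on the other hand, satisfy a de Finetti theorem~\cite{CF} without being locally tomographic.
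\end{example}

\subsection{Relation to existing literature}

Our Bayes rules satisfy a subset of the axioms for the retrodiction functors of Parzygnat and Buscemi~\cite{PB}; see also~\cite{parzygnat2,KP}. Surace, Li and Buscemi~\cite{SLB} recently showed that requirements of this kind determine the Petz map within quantum theory. Our question is in which theories such a rule exists at all.

Self-duality has been derived from bit symmetry~\cite{MU}, from conjugate systems~\cite{wilce}, and from a dagger with a sharpness condition~\cite{SSC}. Closest to our result, Barnum, Ududec and van de Wetering~\cite{BUW} obtain it from homogeneity together with transitivity on pure states. Nakahira~\cite{nakahira} reconstructs quantum theory from purification and a form of local tomography, also passing through homogeneity. We use no assumption about pure states.

When all cones are already known to be Jordan, much of the rest is familiar. Local tomography singles out complex algebras in the settings of~\cite{HO,BW}, and Barnum, Graydon and Wilce~\cite{BGrW} exclude the exceptional algebra from Jordan composites that carry the local dynamics. Section~\ref{sec:reconstruction} adapts ideas from these papers, as well as the counterexample of Caves, Fuchs and Schack~\cite{CFS} to the real de Finetti theorem.

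\subsection{Bayes rules and homogeneity}

Fix a theory with a Bayes rule, and let $\coin$ be the system $[2]$ with the uniform state. For $X=(A,\varphi)$ put $N_X=\ker(\del_A)$, and identify $N_X^*$ with the functionals vanishing on $\varphi$.

A morphism $\coin\to X$ is a pair of states $\varphi\pm x$ with $x\in N_X$. A morphism $X\to\coin$ is a pair $\frac12(\del\pm e)$ in $E_A$ with $e\in N_X^*$. We identify these morphisms with $x$ and $e$, and note that all sufficiently small $x$ and $e$ occur. The endomorphisms of $\coin$ form the multiplicative monoid $[-1,1]$, and $e\circ x$ is the number $e(x)$.

\begin{lemma}\label{lem:scalars}
For all $x\colon\coin\to X$ and $e\colon X\to\coin$ we have $x^\dagger(e^\dagger)=e(x)$.
\end{lemma}

\begin{proof}
Write $m(t)=t^\dagger$ for $t\in[-1,1]$. Then $x^\dagger(e^\dagger)=m(e(x))$, and we must show $m=\id$. The function $m$ is multiplicative with $m(1)=1$. Also $m(0)=0$, because $0$ is the only endomorphism that factors through $I$. Multiplicativity makes $m$ nonnegative and nondecreasing on $[0,1]$, and gives $m(-1)=\pm1$. Put $\mu=m(1/3)$.

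Let $X$ be the uniform distribution on six points, so that $\dim N_X=5$. Every matrix of the form $\bigl(m(e_i(x_j))\bigr)=\bigl(x_j^\dagger(e_i^\dagger)\bigr)$ then has rank at most $5$.

Up to sign, there are ten vectors $u_i\in\{\pm1\}^6$ with sum zero. Take $e_i=u_i$ and $x_i=u_i/6$. The matrix $(e_i(x_j))$ is $1+S/3$, where $S$ has zero diagonal and all other entries $\pm1$. The symmetric group acts irreducibly on $N_X$ and fixes $\sum_iu_iu_i^\top$, so $1+S/3$ is twice a projection. Hence the eigenvalues of $S$ are $\pm3$.

If $m(-1)=-1$, then $1+\mu S$ is singular, so $\mu=1/3$. Thus $m$ fixes all positive rational powers of $1/3$, and monotonicity gives $m=\id$.

If $m(-1)=1$, then $(1-\mu)1+\mu J$ is singular, where $J$ is the all-ones matrix. So $\mu=1$, and $m(t)=1$ for all $t\ne0$. Now choose six small pairwise non-proportional vectors $x_j$, and small functionals with $e_i(x_j)=0$ exactly when $i=j$. The resulting matrix $J-1$ has rank $6$, a contradiction.
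\end{proof}

\begin{lemma}\label{lem:linear}
For each $X=(A,\varphi)$ there is a linear bijection $B\colon V_A^*\to V_A$ with
\[
B(\del)=B^\top(\del)=\varphi,\qquad B(E_A)\subseteq C_A\subseteq B^\top(E_A).
\]
\end{lemma}

\begin{proof}
Choose bases $(x_i)$ of $N_X$ and $(e_j)$ of $N_X^*$ consisting of small elements. By Lemma~\ref{lem:scalars} the matrix $(x_i^\dagger(e_j^\dagger))$ is invertible, so the $x_i^\dagger$ form a basis. The equations $x_i^\dagger(e^\dagger)=e(x_i)$ then show that $e\mapsto e^\dagger$ is the restriction of a linear bijection $b_X\colon N_X^*\to N_X$.

For a constant $c\neq0$ to be chosen independently of $X$, define $B_X(\del)=\varphi$ and $B_X=c\,b_X$ on $N_X^*$. Then also $B_X^\top(\del)=\varphi$. For $f\colon X\to Y$, the identity $(e\circ f)^\dagger=f^\dagger\circ e^\dagger$ gives
\begin{equation}\label{eq:bayes}
B_Xf^\top=f^\dagger B_Y .
\end{equation}

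For $0<t<\frac12$ let $X_t$ be the coin with state $(t,1-t)$, and let $M_t$ be pointwise multiplication by this state. On the line $N_{X_t}^*$ we have $B_{X_t}=\gamma_tM_t$ for some $\gamma_t\neq0$. Morphisms between $X_s$ and $X_t$, in either direction, are parametrized by the covariance of the associated joint distribution. This covariance ranges over $[-st,\min(s,t)-st]$ and is unchanged by ordinary Bayesian inversion. By~\eqref{eq:bayes}, our rule multiplies it by $\gamma_s/\gamma_t$ in one direction and by $\gamma_t/\gamma_s$ in the other. Both factors map the interval into itself. The interval is not symmetric about $0$, so $\gamma_s=\gamma_t$. We can therefore choose $c$ such that $B_{X_t}=M_t$ for all $t$.

A small nonzero $e\in E_A$ defines a measurement $f=(e,\del-e)\colon X\to X_t$ with $t=e(\varphi)$. By~\eqref{eq:bayes},
\[
B_Xe=B_Xf^\top\delta^1=t\,f^\dagger\delta_1\in C_A.
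\]
A small nonzero $x\in C_A$ defines a morphism $g\colon X_t\to X$ with $t=\del(x)$ and $g(\delta_1)=x/t$. Transposing~\eqref{eq:bayes} gives $x=gM_t\delta^1=B_X^\top(\delta^1\circ g^\dagger)$, which lies in $B_X^\top(E_A)$.
\end{proof}

\begin{proposition}\label{prop:bayes}
A probabilistic theory with a Bayes rule is homogeneous.
\end{proposition}

\begin{proof}
Write $B_\varphi$ for the map of Lemma~\ref{lem:linear}. The map $(B_\varphi^\top)^{-1}B_\varphi$ has determinant $1$, fixes $\del$, and sends $E_A$ into itself. It therefore sends the convex body $E_A\cap(\del-E_A)$ into itself, and onto itself by equality of volumes. It follows that $B_\varphi(E_A)=C_A=B_\varphi^\top(E_A)$.

For faithful states $\varphi$ and $\psi$, the map $g=B_\psi B_\varphi^{-1}$ is thus an automorphism of $C_A$ with $g\varphi=\psi$. This proves that $C_A$ is homogeneous. Moreover $g^\top$ is an automorphism of $E_A$, so $g$ is an automorphism of $E_A^*\supseteq C_A$.

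Suppose that $E_A^*\ne C_A$. Then some state $x$ on the boundary of $C_A$ is interior to $E_A^*$. Choose faithful states $\psi_n\to x$ and corresponding maps $g_n$. In the order defined by $E_A^*$, the map $g_n$ carries the interval $[-\varphi,\varphi]$ onto $[-\psi_n,\psi_n]$. Hence the $g_n$ and their inverses are bounded. A limit point of the $g_n$ is an automorphism of $C_A$ that sends the interior point $\varphi$ to $x$, which is absurd.
\end{proof}

\begin{remark}\label{rem:steering}
Steering is another source of homogeneity~\cite{BGW}. Assume $E_A=C_A^*$, and suppose that each faithful state $\varphi$ is a marginal of a state $\omega$ of $A\otimes A$ from which every ensemble for $\varphi$ can be prepared by measuring the second factor. Then $e\mapsto(\id\otimes e)\omega$ maps $E_A$ onto $C_A$. It is therefore an isomorphism, and it sends $\del$ to $\varphi$. So $C_A$ is homogeneous.
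\end{remark}

\section{Homogeneous composites}\label{sec:cones}

For a cone $C\subset V$, let $C\otimes_{\min}C$ be the cone generated by the tensors $x\otimes y$ with $x,y\in C$, and put $C\otimes_{\max}C=(C^*\otimes_{\min}C^*)^*$.

\begin{definition}
A \newterm{self-composite} of $C$ is a cone $K\subset W$ with linear maps $\iota\colon V\otimes V\to W$ and $p\colon W\to V\otimes V$ such that
\[
p\,\iota=\id,\qquad \iota(C\otimes_{\min}C)\subseteq K,\qquad p(K)\subseteq C\otimes_{\max}C .
\]
It is \newterm{locally tomographic} if $\iota$ is bijective.
\end{definition}

In a theory with $E_A=C_A^*$, the cone $C_{A\otimes A}$ is a self-composite of $C_A$. Here $\iota$ forms product states and $p$ records the values of product effects.

\begin{theorem}\label{thm:cones}
Let $C$ be any cone.
\begin{enumerate}
\item $C$ has a homogeneous self-composite if and only if it is the cone of squares of a special Euclidean Jordan algebra.
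\item $C$ has a locally tomographic homogeneous self-composite if and only if it is the positive cone of a finite-dimensional complex C*-algebra.
\end{enumerate}
\end{theorem}

The proof has three steps. We first deform the composite until the triangular symmetries of $C$ act on it. This represents the off-diagonal entries of $C$ by two families of partial isometries, one for each tensor factor. We then show that in one of the families, the partial isometries leaving a given index have a common initial vector. Finally, this vector forces the structure constants of $C$ to be those of a special Jordan algebra.

\subsection{Matrix cones}\label{sec:matrix}

Fix positive integers $n_1,\dots,n_r$ and, for $i<j$, spaces $Z_{ji}$ of real $n_j\times n_i$ matrices. Assume that
\begin{equation}\label{eq:V}
Z_{kj}Z_{ji}\subseteq Z_{ki},\qquad Z_{ki}Z_{ji}^\top\subseteq Z_{kj}\qquad(i<j<k),
\end{equation}
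and that $uu^\top$ is a scalar matrix for every $u\in Z_{ji}$. With the inner product $\langle u,v\rangle=\tr(uv^\top)/n_j$ we have $uu^\top=|u|^21$. We regard $u$ as a block matrix supported in position $(j,i)$.

Let $\mathfrak h$ be the algebra of lower triangular block matrices with scalar diagonal blocks and with $(j,i)$ block in $Z_{ji}$. Let $H\subset\mathfrak h$ be the group of elements with positive diagonal, and put $Z=\{L+L^\top : L\in\mathfrak h\}$. The positive semidefinite elements of $Z$ form a \newterm{matrix cone}, with \newterm{multiplicities} $d_{ji}=\dim Z_{ji}$.

The group $H$ acts on this cone by $X\mapsto TXT^\top$. For a set $S$ of indices, let $P_S$ be the corresponding diagonal projection. By block Cholesky elimination, which stays in $Z$ by our assumptions, every element of the cone is $TP_ST^\top$ for some $S$ and some $T\in H$. In particular $H$ acts simply transitively on the interior. The \newterm{compression} $X\mapsto P_SXP_S$ maps the cone into itself, and its image is again a matrix cone.

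For $y\in Z_{kj}$ and $u\in Z_{ji}$ we have $|yu|=|y||u|$. Consequently
\begin{equation}\label{eq:monotone}
d_{ki}\ge\max(d_{kj},d_{ji})\qquad\text{if } d_{kj},d_{ji}>0 .
\end{equation}

We rely on the following classical results.

\begin{theorem}[Vinberg, Ishi]\label{thm:vinberg}
\leavevmode
\begin{enumerate}
\item Every homogeneous cone is linearly isomorphic to a matrix cone \textup{\cite{ishi,GI}}.
\item The dual of a matrix cone is isomorphic to a matrix cone that has the same multiplicities, with the order of the indices reversed \textup{\cite[Chapter~III]{vinberg63}, \cite{ishi}}.
\item A matrix cone with $r\ge2$ indices and all multiplicities equal to $d>0$ is the cone of squares of a simple Euclidean Jordan algebra of rank $r$ and Peirce constant $d$ \textup{\cite{vinberg65}}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:retract}
A cone with a homogeneous self-composite is homogeneous.
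\end{lemma}

\begin{proof}
Take $K$ to be a matrix cone. Choose $y\in C$ and $f\in C^*$ with $f(y)=1$. The maps $j=\iota(-\otimes y)$ and $q=(\id\otimes f)p$ are positive, and $qj=\id$.

Let $x_0$ be interior to $C$ and let $x\in V$. After applying an element of $H$, we may assume $j(x_0)=P_S$. Since $-\lambda x_0\le x\le\lambda x_0$ for large $\lambda$, the matrix $j(x)$ is supported on $S$. So $j(x)=LP_S+P_SL^\top$ for some $L\in\mathfrak h$. The linear map $F(z)=q\bigl(Lj(z)+j(z)L^\top\bigr)$ satisfies $Fx_0=x$.

For real $t$ and large $n$, the map $z\mapsto q\bigl((1+tL/n)\,j(z)\,(1+tL/n)^\top\bigr)$ is positive and equals $1+tF/n+O(n^{-2})$. Its $n$-th power tends to $e^{tF}$. Thus $e^{tF}$ is positive for all real $t$, and $F$ lies in the Lie algebra of the automorphism group of $C$. As $x$ was arbitrary, the orbit of $x_0$ is open. The interior of $C$ is connected, so it is a single orbit.
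\end{proof}

Write a functional on $Z$ as $f(X)=\sum_af_ax_a+2\sum_{a<b}\langle f_{ba},X_{ba}\rangle$, where $X_{aa}=x_a1$ and $f_{ba}\in Z_{ba}$. For an index $\beta$, we associate with $f$ the block row
\[
\row_\beta(f)=(f_{\beta1},\dots,f_{\beta,\beta-1},\,f_\beta1,\,0,\dots,0).
\]
The next lemma is a substitute for the fact that positive matrices with $\tr(FX)=0$ satisfy $FX=0$.

\begin{lemma}\label{lem:row}
Let $K$ be a matrix cone, and let $f\in K^*$ satisfy $f_b=0$ for all $b>\beta$. If $X\in K$ and $f(X)=0$, then $\row_\beta(f)\,X=0$.
\end{lemma}

\begin{proof}
For a unit vector $u\in Z_{ba}$ and $t>0$, the cone contains $tP_b+t^{-1}P_a\pm(u+u^\top)$. Letting $t\to\infty$ shows that $f_{ba}=0$ whenever $b>\beta$.

Put $\xi=\row_\beta(f)$, and let $L\in\mathfrak h$ have $\xi$ as its $\beta$-th block row and zeros elsewhere. The function $t\mapsto f\bigl((1+tL)X(1+tL)^\top\bigr)$ is nonnegative near $t=0$ and vanishes there. Its derivative at $0$ is
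\[
f(LX+XL^\top)=\tfrac{2}{n_\beta}\tr(\xi X\xi^\top),
\]
which must therefore vanish. Since $X\ge0$, we get $\xi X=0$.
\end{proof}

\subsection{Equivariant composites}

Suppose that $C$ has a homogeneous self-composite. By Lemma~\ref{lem:retract} we may take both $C$ and $K$ to be matrix cones. The realization of $C$ is arbitrary and will stay fixed.

\begin{notation}
For $C$ we denote the block spaces by $V_{ji}$, the diagonal projections by $c_i$, and the diagonal entries by $\epsilon_i\in C^*$. The triangular groups are $H_C$ and $H_K$, and $G=H_C\times H_C$ acts on $V\otimes V$. For $u\in V_{ji}$ put $\bar u=u+u^\top$ and $\hat u(X)=2\langle u,X_{ji}\rangle$. If $|u|=1$, then
\begin{equation}\label{eq:units}
c_i+c_j\pm\bar u\in C,\qquad \epsilon_i+\epsilon_j\pm\hat u\in C^*,\qquad \hat u(\bar u)=2 .
\end{equation}
\end{notation}

The following argument combines a compactness principle in the style of Benz\'ecri~\cite{benzecri} with the usual proof of Borel's fixed point theorem.

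\begin{lemma}\label{lem:equivariant}
The self-composite can be chosen such that $\iota(1\otimes1)=1$ and there is a continuous homomorphism $T\colon G\to H_K$ for which $\iota$ and $p$ are equivariant. If the given self-composite is locally tomographic, then so is the new one.
\end{lemma}

\begin{proof}
Applying an element of $H_K$, we may assume $\iota(1\otimes1)=P_S$. Since $1\otimes1$ is interior to $C\otimes_{\min}C$, the range of $\iota$ is supported on $S$. Replacing $K$ by its compression to $S$, we obtain $\iota(1\otimes1)=1$. In the locally tomographic case $S$ contains all indices.

Let $\mathcal X$ be the set of all pairs $(\iota,p)$ that make this $K$ a self-composite and satisfy $\iota(1\otimes1)=1$. Both $\iota$ and $p$ are then positive maps with a prescribed value at an interior point, so $\mathcal X$ is compact. The group $G$ acts continuously on $\mathcal X$ from the right by
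\[
(\iota,p)\cdot g=(h^{-1}\iota\,g,\ g^{-1}p\,h),
\]
where $h\in H_K$ is the unique element that sends $1$ to $\iota(g(1\otimes1))$. The action is semialgebraic, because the Cholesky factorization is.

There is a chain $1=G_0\subset\dots\subset G_m=G$ in which $G_q$ is normal in $G_{q+1}$, and $G_{q+1}$ is generated by $G_q$ and one group $\gamma(t)$ in one of the two factors. Here $\gamma(t)$ is either $1+tu$ with $u\in V_{ji}$ and $t\in\R$, or $1+(t-1)c_i$ with $t>0$. To obtain such a chain, adjoin basis vectors of the $V_{ji}$ in order of decreasing $j-i$, and the diagonal groups last.

Suppose that $G_q$ fixes $x\in\mathcal X$. By normality it fixes every $x\cdot\gamma(t)$. This bounded semialgebraic curve has a limit as $t\to\infty$, and the limit is fixed by both $G_q$ and $\gamma$. By induction, $G$ has a fixed point.

At a fixed point we have $\iota g=h\iota$ and $gp=ph$. Uniqueness of $h$ shows that $T(g)=h$ is a continuous homomorphism. Local tomography is a condition on dimensions, so it is preserved.
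\end{proof}

From now on the self-composite is equivariant.

\begin{lemma}\label{lem:grading}
The indices of $K$ are partitioned into nonempty sets $\Gamma_{ik}$ such that $\iota(c_i\otimes c_k)$ is the diagonal projection $P_{ik}$ onto $\Gamma_{ik}$. Moreover,
\[
T\Bigl(\sum_i s_ic_i,\sum_k t_kc_k\Bigr)=\sum_{i,k} s_it_kP_{ik}.
\]
\end{lemma}

\begin{proof}
Put $x_{ik}=\iota(c_i\otimes c_k)$. These matrices are nonzero and positive, and they sum to $1$. Let $D$ be the left-hand side of the formula. By equivariance, $Dx_{ik}D^\top=(s_it_k)^2x_{ik}$. On the range of $x_{ik}$, the matrix $D/(s_it_k)$ is thus similar to an orthogonal matrix. Its eigenvalues are positive, so it is the identity there.

Choosing the numbers $s_it_k$ distinct shows that the ranges of the $x_{ik}$ are linearly independent. As the $x_{ik}$ sum to $1$, they are mutually orthogonal projections. Hence $D=\sum s_it_kx_{ik}$ is symmetric. It is also triangular, and therefore diagonal, and so are its spectral projections $x_{ik}$.
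\end{proof}

Let $W_{ik,jl}$ consist of the elements of $W$ supported on the blocks joining $\Gamma_{ik}$ to $\Gamma_{jl}$. The diagonal subgroup of $G$ acts on it by the character $s_is_jt_kt_l$, and $\iota$ and $p$ preserve weight spaces. In particular:
\begin{itemize}
\item The functional $\tau_{ik}=(\epsilon_i\otimes\epsilon_k)\,p\in K^*$ is supported on $W_{ik,ik}$, and $\tau_{ik}(P_{ik})=1$.
\item For $u\in V_{ji}$ and $v\in V_{lk}$, both $\iota(\bar u\otimes\bar v)$ and $(\hat u\otimes\hat v)\,p$ are supported on $W_{ik,jl}\oplus W_{il,jk}$.
\end{itemize}

For $u\in V_{ji}$, let $U_u$ and $U'_u$ be the derivatives of $T$ at the identity in the directions $(u,0)$ and $(0,u)$. Conjugating by the diagonal subgroup gives
\[
U_u=\sum_kP_{jk}U_uP_{ik},\qquad U'_u=\sum_kP_{kj}U'_uP_{ki}.
\]

\begin{lemma}\label{lem:relations}
Let $i<j<k$, and let $u\in V_{ji}$, $y\in V_{kj}$ and $w\in V_{ki}$. Then
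\[
U_uU_u^\top=|u|^2\sum_lP_{jl},\qquad U_yU_u=U_{yu},\qquad U_wU_u^\top=U_{wu^\top}.
\]
The corresponding identities hold for $U'$.
\end{lemma}

\begin{proof}
For $z$ in any of the block spaces, differentiating the equivariance of $\iota$ gives
\begin{equation}\label{eq:derivative}
\iota\bigl((zX+Xz^\top)\otimes Y\bigr)=U_z\,\iota(X\otimes Y)+\iota(X\otimes Y)\,U_z^\top .
\end{equation}
With $X=Y=1$ this says $\iota(\bar z\otimes1)=U_z+U_z^\top$. Now take $X=\bar u$ and $Y=1$, and let $z$ be $u$, $y$ and $w$ in turn. The matrix $zX+Xz^\top$ is then $2|u|^2c_j$, $\overline{yu}$ and $\overline{wu^\top}$, respectively. Comparing blocks gives the three identities.
\end{proof}

\subsection{A common initial vector}

\begin{lemma}\label{lem:saturation}
Let $u\in V_{ji}$ and $v\in V_{lk}$ be unit vectors. Let $s$ and $\sigma$ be the components on $W_{il,jk}$ of $\iota(\bar u\otimes\bar v)$ and $(\hat u\otimes\hat v)\,p$. Then
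\[
P_{il}+P_{jk}+s\in K,\qquad \tau_{il}+\tau_{jk}-\sigma\in K^*,\qquad\sigma(s)=2 .
\]
In particular, this functional vanishes on this element of $K$. Moreover, $s=R+R^\top$ with $R=U'_vP_{ik}U_u^\top$.
\end{lemma}

\begin{proof}
By~\eqref{eq:units}, we have
\[
\iota\bigl((c_i+c_j+\bar u)\otimes(c_k+c_l+\bar v)\bigr)\in K,\qquad
\bigl((\epsilon_i+\epsilon_j-\hat u)\otimes(\epsilon_k+\epsilon_l+\hat v)\bigr)\,p\in K^*.
\]
Compressing both to $\Gamma_{il}\cup\Gamma_{jk}$ gives the first two claims, and pairing them gives $\sigma(s)\le2$. Compressing to $\Gamma_{ik}\cup\Gamma_{jl}$ instead gives $\sigma'(s')\le2$ for the components on $W_{ik,jl}$. But $p\iota=\id$ implies
\[
\sigma(s)+\sigma'(s')=\hat u(\bar u)\,\hat v(\bar v)=4 .
\]
So both inequalities are equalities. For the last claim, apply~\eqref{eq:derivative} and its analogue in the second factor to $\iota(c_i\otimes c_k)=P_{ik}$, and take the component on $W_{il,jk}$.
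\end{proof}

\begin{proposition}\label{prop:vector}
Fix an index $i$ of $C$ such that $J=\{j>i: V_{ji}\ne0\}$ is nonempty. After possibly exchanging the two tensor factors, there is a nonzero matrix $\zeta$ with
\[
\zeta\,U_u^\top U_u=\zeta\qquad\text{for all }j\in J\text{ and all unit vectors }u\in V_{ji}.
\]
\end{proposition}

\begin{proof}
Put $\tau=\sum_{k,l}\tau_{kl}$. Let $\beta$ be the largest index in $\bigcup_{j\in J}(\Gamma_{ij}\cup\Gamma_{ji})$ with $\tau(P_\beta)>0$. It exists because $\tau(P_{ij})=1$. Exchanging the factors if necessary, we may assume $\beta\in\Gamma_{il}$ for some $l\in J$.

Fix a unit vector $v\in V_{li}$, and put
\[
\xi=\row_\beta(\tau_{il}),\qquad \zeta=\xi\,U'_v .
\]
The matrix $\xi$ is nonzero and supported on the columns $\Gamma_{il}$. So $\zeta$ is supported on the columns $\Gamma_{ii}$, and Lemma~\ref{lem:relations} gives $\|\zeta\|=\|\xi\|$ in the Frobenius norm.

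Let $u\in V_{ji}$ be a unit vector, and apply Lemma~\ref{lem:saturation} with $k=i$. By the choice of $\beta$, the functional $\tau_{il}+\tau_{ji}-\sigma$ has no nonzero diagonal coefficient beyond $\beta$. Its $\beta$-th row is $\xi-\eta$, where $\eta=\row_\beta(\sigma)$ is supported on the columns $\Gamma_{ji}$. Lemma~\ref{lem:row} yields
\[
(\xi-\eta)(P_{il}+P_{ji}+R+R^\top)=0 .
\]
Since $R=P_{il}RP_{ji}$, this means $\xi R=\eta$ and $\eta R^\top=\xi$. Therefore $\|\xi R\|=\|\xi\|$, that is, $\|\zeta U_u^\top\|=\|\zeta\|$. By Lemma~\ref{lem:relations}, $U_u^\top U_u$ is an orthogonal projection, so it fixes $\zeta$.
\end{proof}

\subsection{Proof of the classification}

\begin{lemma}\label{lem:constant}
The cone $C$ is a direct sum of matrix cones, each of which has only one index or has all its multiplicities equal and positive.
\end{lemma}

\begin{proof}
Let $i<j<k$, and let $u\in V_{ji}$ and $w\in V_{ki}$ be unit vectors. With $\zeta$ from Proposition~\ref{prop:vector}, Lemma~\ref{lem:relations} gives
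\[
\|\zeta\|=\|\zeta U_u^\top\|=\|\zeta U_w^\top U_wU_u^\top\|=\|\zeta U_w^\top U_{wu^\top}\|=\|\zeta\|\,|wu^\top| .
\]
So $w\mapsto wu^\top$ is an injection $V_{ki}\to V_{kj}$. The map $y\mapsto yu$ is an injection in the other direction. Thus
\begin{equation}\label{eq:A}
d_{ji}>0\quad\Longrightarrow\quad d_{ki}=d_{kj}.
\end{equation}

The homogeneous cone $K^*$ is a self-composite of $C^*$, through the maps $p^\top$ and $\iota^\top$. So~\eqref{eq:A} also holds for the realization of $C^*$ in Theorem~\ref{thm:vinberg}(ii). In terms of $C$, it says
\begin{equation}\label{eq:B}
d_{kj}>0\quad\Longrightarrow\quad d_{ki}=d_{ji}.
\end{equation}

By~\eqref{eq:A} and~\eqref{eq:B}, if two of the three multiplicities among $i,j,k$ are positive, then all three are equal. Hence the indices split into classes such that the multiplicities vanish between different classes and are constant and positive within each class.
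\end{proof}

\begin{lemma}\label{lem:special}
If a summand in Lemma~\ref{lem:constant} has at least three indices, then its multiplicity $d$ is $1$, $2$ or $4$.
\end{lemma}

\begin{proof}
Take $i<j<k$ in the summand, and unit vectors $y_0\in V_{kj}$ and $z_0\in V_{ji}$. Multiplication by $y_0$ or by $z_0$ is an isometric bijection onto $V_{ki}$. For $a,b\in V_{kj}$ we can therefore define $z(b)\in V_{ji}$ and $a\cdot b\in V_{kj}$ by
\[
y_0\,z(b)=b\,z_0,\qquad (a\cdot b)\,z_0=a\,z(b).
\]
This makes $V_{kj}$ a real algebra with unit $y_0$ and $|a\cdot b|=|a||b|$, hence a division algebra. By Frobenius' theorem, it suffices to show that it is associative.

Apply Proposition~\ref{prop:vector} at the index $j$, and put $Q_b=U_{z(b)}U_{z_0}^\top$. By Lemma~\ref{lem:relations},
\[
U_aQ_b=U_{a\cdot b}U_{z_0}U_{z_0}^\top=U_{a\cdot b}.
\]
Given a unit vector $b$, let $a$ be the unit vector with $a\cdot b=y_0$. Put $\zeta'=\zeta U_{y_0}^\top$ and $\zeta''=\zeta U_a^\top$, so that $\zeta'U_{y_0}=\zeta=\zeta''U_a$. Multiplying on the right by $Q_b$ gives $\zeta'U_b=\zeta''U_{y_0}$. Multiplying this first by $Q_cQ_{c'}$ and then by $Q_{c\cdot c'}$ gives
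\[
\zeta'U_{(b\cdot c)\cdot c'}=\zeta''U_{c\cdot c'}=\zeta'U_{b\cdot(c\cdot c')}.
\]
Since $\|\zeta'U_x\|=\|\zeta\|\,|x|$ for all $x\in V_{kj}$, associativity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The ``only if'' part of (i) follows from Lemmas~\ref{lem:constant} and~\ref{lem:special} together with Theorem~\ref{thm:vinberg}(iii).

Conversely, embed a special Euclidean Jordan algebra $V$ unitally into real symmetric $N\times N$ matrices. Its cone of squares is self-dual for the trace form. Let $K$ be the cone of positive semidefinite $N^2\times N^2$ matrices, let $\iota$ be the inclusion of $V\otimes V$, and let $p$ be the orthogonal projection onto $V\otimes V$. This is a homogeneous self-composite.

For the ``if'' part of (ii), take the tensor product of C*-algebras. For the ``only if'' part, let $\iota$ be bijective. It then identifies the weight spaces of $V\otimes V$ with those of $W$. Each $W_{ik,ik}$ is one-dimensional, so each $\Gamma_{ik}$ is a single index.

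Suppose that $d=d_{ji}>0$, and consider the four indices $ii$, $ij$, $ji$, $jj$ of $K$. The four pairs that agree in one coordinate have multiplicity $d$. The other two multiplicities sum to $d^2$. Let $\Pi$ be the projection of $W_{ii,jj}\oplus W_{ij,ji}$ onto its second summand. Let $u$ and $v$ run through an orthonormal basis of $V_{ji}$. The elements $\iota(\bar u\otimes\bar v)$ and the functionals $\frac14(\hat u\otimes\hat v)\,p$ are dual bases, so Lemma~\ref{lem:saturation} gives $\tr\Pi=d^2/2$.

Hence $d$ is even. The four indices can be split into two pairs in three ways, and in each way both pairs have the same multiplicity. These three values are $d$, $d$ and $d^2/2$.

List the four indices in increasing order as $1,2,3,4$, and write $m_{ba}$ for their multiplicities. By~\eqref{eq:monotone}, $m_{41}$ is the largest of them and
\[
m_{41}\ge m_{31}\ge m_{32}=m_{41}.
\]
So the largest value is attained by at least two of the three splittings. This forces $d^2/2\le d$, whence $d=2$. Thus every summand of $C$ is a cone of positive complex matrices.
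\end{proof}

\section{The reconstruction of quantum probability}\label{sec:reconstruction}

Throughout this section, $\cT$ is a homogeneous theory. By Theorem~\ref{thm:cones}, each $C_A$ is self-dual, and $E_A$ is the cone of squares of a special Euclidean Jordan algebra $J_A=V_A^*$. By homogeneity we may take $\del_A$ as its unit. The Jordan product $\circ$ is then unique, since unital order isomorphisms of Euclidean Jordan algebras are Jordan isomorphisms.

\begin{lemma}\label{lem:commuting}
Let $J,J',J''$ be Euclidean Jordan algebras, with $J''$ unitally embedded in hermitian matrices. Suppose that there are positive bilinear maps $J\times J'\to J''$ and $J^*\times J'^*\to J''^*$, both written $\otimes$, with
\[
1\otimes1=1,\qquad (x\otimes y)(a\otimes b)=x(a)\,y(b),
\]
and that products of faithful states are faithful. Then $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$ are Jordan homomorphisms with commuting ranges, and $a\otimes b=(a\otimes1)(1\otimes b)$.
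\end{lemma}

\begin{proof}
Take Jordan frames $(e_i)$ and $(f_k)$, and the pure states $x_i$ and $y_k$ that they support. Let $\rho_{ik}\in J''$ be the density matrix of $x_i\otimes y_k$. By positivity, $(e_j\otimes f_l)\rho_{ik}=0$ for $(j,l)\ne(i,k)$, and consequently $(e_i\otimes f_k)\rho_{ik}=\rho_{ik}$. The matrix $\sum\rho_{ik}$ is invertible, so the ranges of the $\rho_{ik}$ span the whole space. Hence the $e_i\otimes f_k$ are mutually orthogonal projections. The claims follow from the spectral theorem for $a$ and $b$.
\end{proof}

\subsection{The de Finetti property}

\begin{proposition}\label{prop:definetti}
If a homogeneous theory has the de Finetti property, then every $J_A$ is the self-adjoint part of a complex C*-algebra.
\end{proposition}

\begin{proof}
Fix a faithful state $\varphi$ of $A$. Let $J_n$ be the corner of $J_{A^{\otimes n}}$ cut out by the support of $\varphi^{\otimes n}$. Its states are the states of $A^{\otimes n}$ dominated by a multiple of $\varphi^{\otimes n}$. These include all products of states of $A$, and they are closed under tensor products, marginals and permutations. So Lemma~\ref{lem:commuting} applies to $J_m$, $J_n$ and $J_{m+n}$, with product effects compressed to the corner.

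It follows that each choice of $m$ slots out of $n$ gives a Jordan homomorphism $J_m\to J_n$, dual to marginalization. We write $c_{(k)}$ for the image of $c\in J_1=J_A$ in the $k$-th slot. Elements in different slots commute in any faithful unital matrix representation of $J_n$.

Suppose that $J_A$ has a simple summand of rank at least two with Peirce constant $d\ne2$. A corner of rank two in this summand has a basis $e,\gamma_0,\dots,\gamma_d$, where $e$ is its unit and the $\gamma_m$ anticommute and square to $e$. Put $a=\gamma_0$ and $b=\gamma_1$, and define
\[
h=-(a_{(1)}\circ a_{(2)})\circ(b_{(1)}\circ b_{(2)})\in J_2 .
\]
In a complex matrix representation of $J_n$, the operators $D_k=\mathrm{i}\,a_{(k)}b_{(k)}$ are hermitian, commute, and satisfy $D_k^2=e_{(k)}$. The image of $h$ in the slots $k$ and $l$ is $D_kD_l$.

We first construct an exchangeable sequence with $\omega_2(h)=1$. The projection $e_{(1)}\cdots e_{(n)}$ is nonzero, as it has value $1$ in some product state. On its range, $a_{(k)}$ is a unitary that changes the sign of $D_k$ and commutes with the other $D_l$. So there is a unit vector fixed by all the $D_k$. The resulting state of $J_n$ gives $h$ the value $1$ in every pair of slots. Average it over permutations, and pass to a subsequence along which every marginal converges as $n\to\infty$. The limits form the required sequence $(\omega_m)$.

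We now show that every product state vanishes on $h$, contradicting the de Finetti property. Fix a state $y$ of $A$, and define $S\colon J_2\to J_1$ by $x(Sz)=(x\otimes y)(z)$. This map is positive and unital, and $S(c_{(1)})=c$. Kadison's inequality $S(w^2)\ge S(w)^2$~\cite{kadison52} is an equality at $w=c_{(1)}$. Differentiating at this point gives
\[
S(c_{(1)}\circ z)=c\circ S(z)\qquad(c\in J_1,\ z\in J_2).
\]

Let $t=S(h)$. Since $e_{(1)}\circ h=h$, the element $t$ lies in the span of $e,\gamma_0,\dots,\gamma_d$. Since $a_{(1)}$ and $b_{(1)}$ anticommute with $h$, we have $a\circ t=b\circ t=0$. So $t$ lies in the span of $\gamma_2,\dots,\gamma_d$, and $t=0$ if $d=1$. For $m\ge2$, the element $(\gamma_m)_{(1)}$ commutes with $h$. This gives $t=\gamma_m\circ(\gamma_m\circ t)$, so that $t$ is a multiple of $\gamma_m$. If $d\ge3$, then $t$ is a multiple of both $\gamma_2$ and $\gamma_3$, and again $t=0$.
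\end{proof}

\subsection{Recovering the involutive Markov category}

We use Kadison's description of Jordan homomorphisms~\cite{kadison51}. A unital Jordan $*$-homomorphism out of a matrix algebra is the sum of a homomorphism and an antihomomorphism, separated by a central projection of the algebra that its range generates. In particular, a Jordan algebra of complex hermitian matrices determines its associative product up to reversal.

\begin{proposition}\label{prop:category}
Let $\cT$ be homogeneous and locally tomographic. Then there are C*-algebras $\mathcal A_A$ with self-adjoint parts $J_A$ such that $\mathcal A_{A\otimes B}=\mathcal A_A\otimes\mathcal A_B$. The operations $A\to B$ are exactly the completely positive maps $\mathcal A_B\to\mathcal A_A$. The products on the $\mathcal A_A$ are unique up to reversing all of them simultaneously.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cones}(ii), the complexification of each $J_A$ is a direct sum of matrix algebras, which we call blocks. We have to choose one of the two products on each noncommutative block. By local tomography, products of faithful states are faithful, so Lemma~\ref{lem:commuting} applies to $J_{A\otimes B}=J_A\otimes J_B$.

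Let $\alpha$ and $\beta$ be blocks of $A$ and $B$. The tensor product of their units is central, so $\alpha\otimes\beta$ is a direct summand. In an irreducible representation of this summand, $\alpha$ and $\beta$ generate commuting algebras which together generate everything. Both therefore have trivial centre, and each of $\alpha$ and $\beta$ is represented by a homomorphism or an antihomomorphism. The image has dimension $\dim\alpha\cdot\dim\beta$. Hence $\alpha\otimes\beta$ is a single block, and each of the two embeddings preserves or reverses products.

If all blocks are commutative, there is nothing to choose. Otherwise fix a noncommutative block $\rho$ of some system, with one of its two products. For any block $\alpha$, there is one product on $\alpha\otimes\rho$ for which the embedding of $\rho$ is multiplicative. Give $\alpha$ the product for which its own embedding is then multiplicative.

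To check compatibility, equip $\alpha\otimes\beta\otimes\rho$ with the product for which $\rho$ embeds multiplicatively. The embeddings of $\alpha\otimes\rho$ and $\beta\otimes\rho$ preserve or reverse products, and they are multiplicative on $\rho$. So they are multiplicative, and hence so are the embeddings of $\alpha$ and $\beta$. The embedding of $\alpha\otimes\beta$ is multiplicative by the definition of its product. It follows that $\alpha$ and $\beta$ embed multiplicatively into $\alpha\otimes\beta$, which proves $\mathcal A_{A\otimes B}=\mathcal A_A\otimes\mathcal A_B$. Any choice of products with this property is determined by its value on $\rho$, which gives the uniqueness.

For an operation $f\colon A\to B$, the map $f^\top\otimes\id$ is positive on $\mathcal A_B\otimes\mathcal A_B$. So $f^\top$ is completely positive by Choi's criterion.

Conversely, let $f\colon V_A\to V_B$ have completely positive transpose. Let $\Omega\in\mathcal A_A\otimes\mathcal A_A$ be the sum of the operators $\sum_{i,j}e_{ij}\otimes e_{ij}$ over all blocks $\alpha\otimes\alpha$, where the $e_{ij}$ are matrix units of $\alpha$. It is positive, so it defines an element $e\in E_{A\otimes A}$ and, through the trace, an element $\omega\in C_{A\otimes A}$. Complete positivity gives $\omega_f=(\id\otimes f)\omega\in C_{A\otimes B}$. The teleportation composite $(e\otimes\id_B)\circ(\id_A\otimes\omega_f)$ is an operation of $\cT$, and its linear map is $f$.
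\end{proof}

We can now state the reconstruction theorem.

\begin{theorem}\label{thm:main}
Let $\cT$ be a probabilistic theory that has a Bayes rule or, more generally, is homogeneous.
\begin{enumerate}
\item Every system is a special Euclidean Jordan algebra, with all of its states and effects.
\item If $\cT$ has the de Finetti property, then every system is a finite-dimensional complex C*-algebra.
\item If $\cT$ is locally tomographic, then its channels form, up to equivalence, a full symmetric monoidal subcategory of $\mathsf{pCPU}$ on finite-dimensional C*-algebras. They are thus a picture in the involutive Markov category of unital linear maps between these algebras. Its copy morphisms are determined by $\cT$ up to one global swap.
\end{enumerate}
In particular, a locally tomographic theory has a Bayes rule if and only if it is of the form described in \textup{(iii)}.
\end{theorem}

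\begin{proof}
A theory with a Bayes rule is homogeneous by Proposition~\ref{prop:bayes}. Then (i) is Theorem~\ref{thm:cones}, and (ii) is Proposition~\ref{prop:definetti}. Part (iii) is Proposition~\ref{prop:category}, since the channels correspond to the unital maps, the copy morphisms are the multiplications, and the involution is induced by the star operation~\cite{FL}. The converse in the last sentence is Example~\ref{ex:quantum}.
\end{proof}

Together with Remark~\ref{rem:steering}, we obtain the answer to the problem posed in~\cite{BGW}.

\begin{corollary}
Every member of a class of homogeneous cones that is closed under self-composites is self-dual. A theory with $E_A=C_A^*$ in which every system can be steered by a copy of itself satisfies all conclusions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}
Real quantum theory shows that (ii) needs an assumption beyond the Bayes rule. Part (ii) identifies the individual systems; we do not claim that their composites are then tensor products. Finite dimensionality is used throughout, and we leave open whether an analogous characterization holds for the infinite-dimensional algebras of~\cite{FL}.
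\end{remark}

\end{document}
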